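# A short proof of the rigidity of the procongruence pants graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boggi and Funar determined the automorphisms of the procongruence pants graph and the inertia-preserving automorphisms of the procongruence extended mapping class group. We give a short proof of their theorem, with no induction on the surface. It uses no moduli spaces, no anabelian geometry, no Grothendieck–Teichmüller theory and no earlier profinite rigidity theorem. The passage from the classical to the profinite setting comes down to three elementary computations in the profinite completion of $\mathrm{PGL}_2(\mathbb Z)$.

## 1. Introduction

Let $S=S_{g,n}$ be a connected oriented hyperbolic surface of complexity $d=3g-3+n\ge 1$. Write $\Gamma(S)$ and $P\Gamma(S)$ for its mapping class group and pure mapping class group. Let $G=\Gamma^\pm(S)$ and $PG=P\Gamma^\pm(S)$ be the extended groups, which include the orientation-reversing classes.

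The embedding $G\hookrightarrow \mathrm{Out}(\widehat{\pi_1S})$ defines the *congruence topology* on $G$. The closures of $G$ and $PG$ are the procongruence groups $\check G$ and $P\check G$. Let $\varepsilon\colon\check G\to\{\pm1\}$ be the orientation character. Bars denote closures, and all automorphisms of profinite objects are continuous.

The group $\check G$ acts on the *procongruence pants graph* $\check C_P$, the completion of the pants graph $C_P$ (see §2). An *inertia group* is a $\check G$-conjugate of $\overline{\langle\tau_x\rangle}$, where $\tau_x$ is the Dehn twist about a curve $x$. For $H=\check G$ or $P\check G$, let $\mathrm{Aut}^{\mathbb I}(H)$ be the group of automorphisms of $H$ that permute the inertia groups.

Let $K$ be the kernel of the action of $G$ on $C_P$. It is generated by the central hyperelliptic involution $\upsilon$ for $S_{1,1}$, $S_{1,2}$ and $S_{2,0}$. It is a Klein four-group for $S_{0,4}$, and it is trivial otherwise. When $K=\langle\upsilon\rangle$, let $\zeta\colon\check G\to K$ be the homomorphism with kernel $\ker\varepsilon$, and put $(\exp\zeta)(h)=h\,\zeta(h)$.

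**Theorem.**

(i) *The natural action induces an isomorphism $\check G/K\cong\mathrm{Aut}(\check C_P)$. If $S\ne S_{0,4}$, then $K$ is the centre of $\check G$, so $\mathrm{Inn}(\check G)\cong\mathrm{Aut}(\check C_P)$.*

(ii) *If $d>1$ and $S\neq S_{1,2},S_{2,0}$, then*
$$\mathrm{Inn}(\check G)=\mathrm{Aut}^{\mathbb I}(\check G)\cong\mathrm{Aut}^{\mathbb I}(P\check G),$$
*where the isomorphism is given by restriction.*

(iii) *If $S=S_{1,1}$, $S_{1,2}$ or $S_{2,0}$, then $\mathrm{Aut}^{\mathbb I}(\check G)=\mathrm{Inn}(\check G)\times\langle\exp\zeta\rangle$.*

This is the main theorem of Boggi and Funar [BF2], with two small differences. The case $S_{1,1}$ of (iii) is not stated there. Also, [BF2] states $\mathrm{Inn}(\check G)\cong\mathrm{Aut}(\check C_P)$ without excluding $S_{0,3}$ and $S_{0,4}$. These two exclusions are necessary (see §7).

### Earlier work

The discrete theorems are due to Ivanov, McCarthy, Korkmaz and Luo for the group, and to Margalit [M] for the pants graph. The foundations of the procongruence theory are due to Boggi [B1]. In [BF1, Theorem 8.1], Boggi and Funar proved (i) up to a finite group of signs, with a restriction for $S_{1,2}$. The only proof of the full theorem that I know is the one in [BF2]. Boggi's work [B2] on the orientation-preserving groups builds on it.

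The proof of (i) in [BF2] starts from [BF1, Theorem 8.1]. That result rests on the invariance of topological types, the reconstruction of the procongruence curve complex from $\check C_P$, and the complex geometry of compactified level structures. The signs are then synchronized by induction, with a separate argument for $S_{1,2}$.

The proof of (ii) and (iii) in [BF2] uses the theorems of Harbater–Schneps [HS] and Hoshi–Minamide–Mochizuki [HMM]. It also uses real loci in augmented Teichmüller space, results on involutions in cohomologically good groups, and two further inductions.

### What is new

The proof below uses none of these profinite rigidity results or geometric tools. It has two steps.

1. **An automorphism of $\check C_P$ carries $C_P$ onto a translate of $C_P$.** At each vertex, the only obstruction is a list of twisting parameters $t\in\widehat{\mathbb Z}$. We normalize these at one vertex. Squares and pentagons then impose linear equations with integer coefficients on the neighbouring parameters, which forces $t\in\mathbb Z$. Margalit's discrete theorem now gives (i).

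2. **The edges of $\check C_P$ have a group-theoretic definition.** Inside a Farey subgraph, two vertices are adjacent exactly when they differ modulo $2$ and are fixed by a common reflection. Hence $\mathrm{Aut}^{\mathbb I}(H)$ acts on $\check C_P$, and (ii) and (iii) follow from (i).

The use of triangles, squares and pentagons follows [HT, M]. The idea that orientation-reversing involutions detect edges comes from [BF2], where it is applied to a whole surface of genus zero. Here it is applied only in complexity one, where it becomes elementary. That computation is in the spirit of Herfort–Ribes [HR] and Lochak–Schneps [LS].

## 2. Background

The *procongruence curve complex* $\check C$ is an abstract simplicial complex whose vertices form a profinite set of *profinite curves* [B1, §§3–4]. It carries a continuous action of $\check G$ and contains the curve complex $C(S)$ densely. Its simplices are the $\check G$-translates of multicurves.

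The vertices of $\check C_P$ are the simplices of $\check C$ with $d$ elements. Its edges are the $\check G$-translates of the edges of $C_P$, that is, of elementary moves. We call the curves, simplices, vertices and edges of $C(S)$ and $C_P$ *discrete*. We write $P-b+x$ for $(P\smallsetminus\{b\})\cup\{x\}$.

For a multicurve $\sigma$, let $G_\sigma$ be its stabilizer in $G$. Let $G^0_\sigma$ be the finite-index subgroup consisting of the elements of $P\Gamma(S)$ that fix each curve of $\sigma$ with its orientation. If $P$ is a pants decomposition, then $\overline{G_P^0}$ consists of the products $\prod_{b\in P}\tau_b^{t_b}$ with $t_b\in\widehat{\mathbb Z}$.

Besides standard surface topology, we use the following five facts.

**(A) Orbits and stabilizers** [B1, §§3–4]. The set of $k$-simplices of $\check C$ is the inverse limit of the quotients of the set of $k$-simplices of $C(S)$ by the open subgroups of $G$. Thus the stabilizer in $\check G$ of a multicurve $\sigma$ is $\overline{G_\sigma}$, and
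$$\sigma \text{ and } g\sigma \text{ both discrete},\ g\in\check G\quad\Longrightarrow\quad g\in G\cdot\overline{G^0_\sigma}.$$

**(B) Restriction to subsurfaces** [B1, Theorem 4.5]. The subgroup $G_\sigma^0$ is open in $G_\sigma$. For each component $Y$ of $S\smallsetminus\sigma$, the restriction map $G^0_\sigma\to P\Gamma(Y)$ is continuous for the congruence topologies. Moreover $\overline{\langle\tau_x\rangle}\cong\widehat{\mathbb Z}$ for every curve $x$. By Asada [A], if $Y$ has genus at most one, then every finite-index subgroup of $P\Gamma(Y)$ is open.

For a profinite curve $x=gx_0$ with $x_0$ discrete, put $I_x=g\overline{\langle\tau_{x_0}\rangle}g^{-1}$. This is well defined by (A). By continuity, an element $h\in\check G$ fixing $x$ acts on $I_x$ by raising to the power $\varepsilon(h)$.

We say that $x$ and $y$ *cross* if $I_x$ and $I_y$ do not commute. Intersecting discrete curves cross, and curves in a common simplex do not.

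**(C) Inertia groups** [B1, Theorem 6.9]. The map $x\mapsto I_x$ is injective. A finite set of profinite curves is a simplex if and only if their inertia groups commute pairwise.

**(D) The discrete pants graph.** The graph $C_P$ is connected [HT, HLS]. The map $G\to\mathrm{Aut}(C_P)$ is surjective, with kernel $K$ as described in §1 [M, Theorems 1 and 2].

**(E) Complexity two** [BH, L]. Let $Y$ be $S_{0,5}$ or $S_{1,2}$. There are an isomorphism $C(Y)\cong C(S_{0,5})$ and a homomorphism $P\Gamma(Y)\to\Gamma(S_{0,5})$ that takes each Dehn twist to a positive power of the half twist about the corresponding curve. For $S_{0,5}$ this is trivial. For $S_{1,2}$, both maps come from the quotient by the hyperelliptic involution.

## 3. The profinite Farey graph

The group $M=\mathrm{PGL}_2(\mathbb Z)$ acts on the Farey graph $F$, whose vertex set is $\mathbb P^1(\mathbb Q)$. The action is transitive on oriented edges. Let $\widehat M$ be the profinite completion of $M$.

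The *profinite Farey graph* $\widehat F\supset F$ has vertex set $\varprojlim N\backslash\mathbb P^1(\mathbb Q)$, where $N$ runs over the finite-index subgroups of $M$. Its edges are the $\widehat M$-translates of $e=\{0,\infty\}$. The stabilizer in $\widehat M$ of a vertex of $F$ is the closure of its stabilizer in $M$.

Put
$$T(z)=z+1,\qquad r(z)=-z,\qquad A(z)=z+2,\qquad B(z)=\frac{z}{1-2z}.$$
The stabilizer of $\infty$ in $\widehat M$ consists of the elements $T^t$ and $T^tr$ with $t\in\widehat{\mathbb Z}$. So the neighbours of $\infty$ are the vertices $T^t(0)$.

The level-two subgroup $\Gamma(2)\subset\mathrm{PSL}_2(\mathbb Z)$ is normal in $M$ and free on $A,B$. The stabilizer of $1$ in $\Gamma(2)$ is $\langle AB\rangle$. The closure $\overline{\Gamma(2)}$ has three orbits of vertices, those of $0$, $1$ and $\infty$. We call these orbits *colours*. The group $\widehat M$ permutes the colours, and adjacent vertices have different colours.

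**Lemma 1 (triangles).** *The only common neighbours of $0$ and $\infty$ in $\widehat F$ are $1$ and $-1$.*

*Proof.* A common neighbour $v$ has the colour of $1$. Since it is adjacent to $\infty$, we have $v=A^{-s}(1)$ for some $s\in\widehat{\mathbb Z}$. By the symmetry $z\mapsto1/z$, we also have $v=B^t(1)$ for some $t\in\widehat{\mathbb Z}$. So $A^sB^t\in\overline{\Gamma(2)}$ fixes $1$, and
$$A^sB^t=(AB)^u\qquad\text{for some }u\in\widehat{\mathbb Z}.$$
For $m\geq2$, let the free group $\Gamma(2)$ act on $\mathbb Z/m$ so that $A$ is $i\mapsto i+1$ and $AB$ is the transposition $(0\;1)$. Then $B$ fixes $0$. The action extends to $\overline{\Gamma(2)}$, and evaluating the equation at $0$ gives $s\equiv0$ or $1 \pmod m$. This holds for every $m$, so $s\in\{0,1\}$ and $v=\pm1$. ∎

**Lemma 2 (reflections).** *If $h\in\widehat M$ has determinant $-1$ and fixes two vertices $u,v$ of different colours, then $u$ and $v$ are adjacent.*

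*Proof.* The element $h$ preserves two colours, hence all three. A colour-preserving element of determinant $-1$ that fixes $\infty$ has the form $T^{2t}r=T^trT^{-t}$. So there are $g_1,g_2\in\widehat M$ with
$$g_1\infty=u,\qquad g_2\infty=v,\qquad h=g_1rg_1^{-1}=g_2rg_2^{-1}.$$
Then $k=g_1^{-1}g_2$ commutes with $r$, and $k\infty\ne\infty$. It suffices to prove $ke=e$, since then $k\infty=0$ and $\{u,v\}=g_1e$.

Let $E$ be the edge set of $F$, and let $\Delta$ be the triangle $(0,1,\infty)$ of the Farey tessellation. For $g\in M$, let $c(g)\in\mathbb F_2[E]$ be the sum of the edges separating $\Delta$ from $g\Delta$. Then
$$c(gg')=c(g)+g\,c(g'),\qquad c(r)=e.$$
For a normal subgroup $N\subset M$ of finite index, $g\mapsto(c(g),g)$ therefore defines a homomorphism from $M$ to the finite group $\mathbb F_2[N\backslash E]\rtimes M/N$. It extends to $\widehat M$, and the relation $kr=rk$ gives
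$$e+ke=(1+r)\,c(k)\qquad\text{in }\mathbb F_2[N\backslash E].$$
Since $r$ fixes $e$, the coefficient of $e$ on the right is zero. Hence $ke=e$ in $N\backslash E$. This holds for every $N$, so $ke=e$. ∎

**Lemma 3 (integrality).** *Let $\alpha,\beta,\gamma\in\mathrm{PSL}_2(\mathbb Z)$ be parabolic, and suppose that neither $\alpha$ nor $\gamma$ has the same fixed point as $\beta$. If $t\in\widehat{\mathbb Z}$ and $\beta^t\alpha\beta^{-t}$ commutes with $\gamma$ in $\widehat M$, then $t\in\mathbb Z$.*

*Proof.* We may assume $\beta=T^k$ with $k\neq0$. We compute in the quotient $\mathrm{SL}_2(\widehat{\mathbb Z})/\{\pm1\}$ of $\overline{\mathrm{PSL}_2(\mathbb Z)}$.

Let $p/q$ and $p'/q'$ be the fixed points of $\alpha$ and $\gamma$, in lowest terms, so $qq'\ne0$. Put $u=(p+ktq,\,q)$ and $v=(p',q')$. Then $\beta^t\alpha\beta^{-t}$ and $\gamma$ lift to matrices $1+X$ and $1+Z$, where
$$X(w)=m\det(w,u)\,u,\qquad Z(w)=m'\det(w,v)\,v$$
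for some nonzero integers $m,m'$.

The two lifts commute up to sign, so $(1+X)^2=1+2X$ commutes with $1+Z$. Hence $XZ=ZX$ and $XZX=ZX^2=0$. The second coordinate of $XZX(1,0)$ is $-m^2m'q^2\det(u,v)^2$. The ring $\widehat{\mathbb Z}$ is torsion-free and reduced, so
$$0=\det(u,v)=kqq'\,t+(pq'-p'q).$$
Since $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, $t\in\mathbb Z$. ∎

## 4. The local structure of $\check C_P$

A *panel* is a simplex $\sigma$ of $\check C$ with $d-1$ elements (the empty set if $d=1$). Let $\check F_\sigma$ be the full subgraph of $\check C_P$ on the vertices containing $\sigma$.

Suppose $\sigma$ is discrete. Then $S\smallsetminus\sigma$ has a unique component $Y$ of complexity one. The discrete vertices containing $\sigma$ span a subgraph $F_\sigma$ of $C_P$, which we identify with $F$ by means of slopes on $Y$. We call it a *discrete Farey graph*.

The group $G_\sigma$ acts on $F_\sigma$ through a homomorphism $\rho\colon G_\sigma\to M$. Its image has finite index, and $\det\rho=\varepsilon$. A Dehn twist in $Y$ acts as a conjugate of $T^{\pm1}$ if $Y=S_{1,1}$, and of $T^{\pm2}$ if $Y=S_{0,4}$.

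The next lemma is known ([B1, Remark 4.7], [BF1, §6]). We include its derivation from (A) and (B).

**Lemma 4.** *For a discrete panel $\sigma$, the graph $\check F_\sigma$ is the closure of $F_\sigma$. The homomorphism $\rho$ extends continuously to $\overline{G_\sigma}\to\widehat M$, and $F_\sigma\cong F$ extends to a $\rho$-equivariant isomorphism $\check F_\sigma\cong\widehat F$.*

*Proof.* Let $N$ run over the open normal subgroups of $G_\sigma$. By (B), the groups $\rho(N)$ are cofinal among the finite-index subgroups of $M$. In particular, $\rho$ extends.

By (A), every vertex or edge of $\check F_\sigma$ is a $\overline{G_\sigma}$-translate of one of $F_\sigma$. So $\check F_\sigma$ is the closure of $F_\sigma$, and the map of vertex sets $N\backslash F_\sigma\to\overline N\backslash\check F_\sigma$ is onto.

This map is also injective. Suppose $gP=Q$, with $g\in\overline N$ and $P,Q\in F_\sigma$. By (A), $g=hm$ with $h\in G$ and $m\in\overline{G^0_P}$. Since $\overline N$ is open in $\overline{G_\sigma}$, we can move an element of $G_P^0$ from $m$ to $h$ and assume $m\in\overline N$. Then $h\in G\cap\overline N=N$ and $hP=Q$.

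Passing to the limit identifies the vertex sets of $\check F_\sigma$ and $\widehat F$. On both sides, the edges are the $\overline{G_\sigma}$-translates of the discrete edges. ∎

**Lemma 5 (twisting).** *Let $P,Q$ be discrete pants decompositions that are equal or differ in one curve, and let $b\in P\cap Q$. Let $x,y\neq b$ be discrete curves such that $P-b+y$ and $Q-b+x$ are pants decompositions. If $t\in\widehat{\mathbb Z}$ and $\tau_b^t(x)$ does not cross $y$, then $t\in\mathbb Z$.*

*Proof.* Put $\omega=(P\cap Q)-b$, and let $Y$ be the component of $S\smallsetminus\omega$ containing $b$. It contains $x$ and $y$, and has complexity one or two.

It suffices to find a finite-index subgroup of $P\Gamma(Y)$ containing $\tau_x^2,\tau_b,\tau_y^2$, and a homomorphism from it to $\mathrm{PSL}_2(\mathbb Z)$ taking these elements to parabolics $\alpha,\beta,\gamma$ as in Lemma 3. Indeed, pull this homomorphism back to a subgroup of $G^0_\omega$. By (B), it extends continuously to the closure of that subgroup, with values in $\widehat M$. By hypothesis $\tau_b^t\tau_x^2\tau_b^{-t}$ commutes with $\tau_y^2$, so Lemma 3 applies.

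If $Y$ has complexity one, use the action on slopes.

Otherwise $P=\omega+a+b$ and $Q=\omega+a'+b$, with $a,a'$ in $Y$. Transfer all these curves to $S_{0,5}$ by (E). There every curve encloses two punctures. Each of $a,a'$ encloses two of the three punctures not enclosed by $b$. So some puncture $p$ is enclosed by both $a$ and $a'$, and not by $b$.

Take the subgroup of $P\Gamma(Y)$ consisting of the elements whose image in $\Gamma(S_{0,5})$ fixes $p$. It contains $\tau_x^2,\tau_b,\tau_y^2$. Fill in $p$, and let this subgroup act on the slopes of the resulting $S_{0,4}$.

The curves $b$ and $y$ lie in the four-holed sphere outside $a$, and the inside of $a$ has become a once-punctured disc. So $b$ and $y$ remain essential and distinct. The same holds for $b$ and $x$, using $a'$. Hence $\tau_x^2,\tau_b,\tau_y^2$ act as the required parabolics. ∎

A *short cycle* is a cyclic sequence of four or five vertices of $\check C_P$ such that the intersections of consecutive vertices are pairwise distinct panels. Consecutive vertices need not be adjacent.

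Let $\sigma$ be a discrete panel and let $b\in\sigma$. Call $P,Q\in F_\sigma$ *$b$-linked* if some short cycle of discrete vertices has four consecutive terms $P',P,Q,Q'$ with
$$P'\cap P=P-b,\qquad Q\cap Q'=Q-b.$$

**Lemma 6.** *Any two vertices of $F_\sigma$ are joined by a chain of $b$-linked pairs.*

*Proof.* Put $\omega=\sigma-b$, and let $Y$ be the component of $S\smallsetminus\omega$ containing $b$. Consider distinct vertices $P=\sigma+a$ and $Q=\sigma+a'$.

If $Y$ has complexity one, then $a$ and $a'$ lie outside $Y$. For any curve $y\ne b$ in $Y$, the sequence $P-b+y,\ P,\ Q,\ Q-b+y$ is a short cycle.

Otherwise identify $C(Y)$ with $C(S_{0,5})$ by (E). In $S_{0,5}$, the curves disjoint from $b$ and distinct from it form a Farey graph, in which adjacent curves meet twice. This graph is connected, so we may assume that $a$ and $a'$ meet twice.

Place the punctures $1,\dots,5$ in order on a circle, and let $c_{ij}$ be the standard curve around two consecutive punctures $i,j$. Up to homeomorphism, $(a,b,a')=(c_{12},c_{34},c_{51})$. Put $x=c_{23}$ and $y=c_{45}$. Adding $\omega$ to each of
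$$\{y,a\},\quad\{a,b\},\quad\{b,a'\},\quad\{a',x\},\quad\{x,y\}$$
gives the required cycle. ∎

## 5. Proof of (i)

Let $\varphi\in\mathrm{Aut}(\check C_P)$. We show that $\varphi$ is induced by an element of $\check G$. We are free to compose $\varphi$ with elements of $\check G$.

**Step 1. Farey graphs are preserved.** Consider a discrete edge $\{\sigma+a,\sigma+a'\}$. A common neighbour of its endpoints must contain $\sigma$, since otherwise it would contain both of the crossing curves $a$ and $a'$. By Lemmas 4 and 1, the edge therefore lies in exactly two triangles of $\check C_P$, and both belong to $F_\sigma$.

Any two triangles of $F$ are joined by a chain of triangles in which consecutive ones share an edge. Following such chains, for an automorphism and for its inverse, gives:

> (1) An automorphism of $\check C_P$ that takes one edge of $F_\sigma$ to a discrete edge maps $F_\sigma$ isomorphically onto a discrete Farey graph.

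Every edge is a translate of a discrete edge. So $\varphi(F_\sigma)$ is always a translate of a discrete Farey graph. Taking closures and translates, we see that $\varphi$ permutes the subgraphs $\check F_\sigma$, where $\sigma$ runs over all panels. In particular, $\varphi$ takes short cycles to short cycles.

Next we prove:

> (2) If $P\in F_\sigma$ and $\varphi P$ is discrete, then $\varphi(F_\sigma)=\tau_b^{\,t}F_{\varphi P-b}$ for some $b\in\varphi P$ and $t\in\widehat{\mathbb Z}$.

Take an edge $e$ of $F_\sigma$ at $P$, and choose $g\in\check G$ with $g\varphi(e)$ discrete. By (A), $g=hm$ with $h\in G$ and $m=\prod_{c\in\varphi P}\tau_c^{t_c}$. So $m\varphi(e)$ is a discrete edge at $\varphi P$. By (1), $m\varphi(F_\sigma)=F_{\varphi P-b}$ for some $b\in\varphi P$. The factors of $m$ with $c\ne b$ fix this graph pointwise, which proves (2).

**Step 2. Normalization at one vertex.** Call a discrete Farey graph *good* if $\varphi$ maps it onto a discrete Farey graph. Call a discrete vertex *good* if all $d$ discrete Farey graphs through it are good.

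Fix a discrete vertex $P$, and compose $\varphi$ with an element of $\check G$ so that $\varphi P$ is discrete. By (2), the $d$ discrete Farey graphs through $P$ are mapped to graphs $\tau_{b_i}^{t_i}F_{\varphi P-b_i}$. Their closures are distinct, so the curves $b_i$ are distinct. After composing $\varphi$ with $\prod_i\tau_{b_i}^{-t_i}$, the vertex $P$ is good.

**Step 3. Propagation.**

*Claim. Let $P,Q\in F_\sigma$ be $b$-linked. If $F_\sigma$ and $F_{P-b}$ are good, then $F_{Q-b}$ is good.*

Take a short cycle through $P',P,Q,Q'$ as in the definition. Let $P_1',P_1,Q_1,Q_1'$ be the images of these vertices under $\varphi$. They are consecutive terms of a short cycle, and the first three are discrete. By (2),
$$\varphi(F_{Q-b})=\tau_{b_2}^{\,t}F_{Q_1-b_2}$$
for some $b_2\in Q_1$ and $t\in\widehat{\mathbb Z}$. So we can write
$$Q_1=P_1-a+a',\qquad P_1'=P_1-b_1+y,\qquad Q_1'=Q_1-b_2+z,\qquad z=\tau_{b_2}^{\,t}(x).$$
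Here $a,a',b_1,b_2,x,y$ are discrete, and $Q_1-b_2+x$ is a pants decomposition different from $Q_1$. The panels of the cycle are distinct, so $b_1,b_2\in P_1\cap Q_1$.

First we show that $b_1=b_2$. If not, then $P_1'$ contains the three distinct curves $a,y,b_2$. These cross $a',b_1,z$ respectively, and $a',b_1,z$ all lie in $Q_1'$. So none of $a,y,b_2$ lies in $Q_1'$. But $P_1'$ and $Q_1'$ are at most two steps apart in the cycle, so they differ in at most two curves. This is a contradiction.

Next, the second panel of the cycle at $P_1'$ differs from $P_1'\cap P_1=P_1'-y$, so it contains $y$. Likewise, the second panel at $Q_1'$ contains $z$. Thus $y$ and $z$ both lie in $Q_1'$ if the cycle has length four, and both lie in the fifth vertex if it has length five.

In either case $z$ does not cross $y$. Lemma 5, applied to $P_1$ and $Q_1$, gives $t\in\mathbb Z$. Hence $\varphi(F_{Q-b})=F_{Q_1-b_2}$, which proves the claim.

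Now let $P$ be good and let $\sigma\subset P$ be a panel. By the claim and Lemma 6, $F_{Q-b}$ is good for every $Q\in F_\sigma$ and every $b\in\sigma$. The remaining Farey graph through $Q$ is $F_\sigma$ itself. So every discrete neighbour of $P$ is good. Since $C_P$ is connected, all its vertices are good.

**Step 4. Surjectivity.** We now know that $\varphi$ maps $C_P$ injectively into $C_P$. It maps the $d$ discrete Farey graphs through any vertex $P$ onto the $d$ discrete Farey graphs through $\varphi P$. Hence it maps the discrete edges at $P$ onto the discrete edges at $\varphi P$.

By connectedness, $\varphi$ restricts to an automorphism of $C_P$. By (D), this restriction is induced by an element of $G$. By density, that element induces $\varphi$.

**Step 5. The kernel.** Suppose $g\in\check G$ acts trivially on $\check C_P$. Fix a discrete vertex $P$. By (A), $g=hm$ with $h\in G$ and $m=\prod_{b\in P}\tau_b^{t_b}$.

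For $b\in P$, choose a discrete vertex $P-b+x\ne P$. Since $m$ acts as $h^{-1}$, the vertex
$$m(P-b+x)=P-b+\tau_b^{t_b}(x)$$
is discrete. Lemma 5, with $Q=P$ and $y=\tau_b^{t_b}(x)$, gives $t_b\in\mathbb Z$. So $g\in G$, and hence $g\in K$. Conversely, $K$ acts trivially on $\check C_P$ by density.

Finally, a central element of $\check G$ normalizes every $I_x$. By (C) it acts trivially on $\check C_P$, so it lies in $K$. If $S\ne S_{0,4}$, then $K$ is central in $G$, hence in $\check G$. This proves (i). ∎

## 6. Proof of (ii) and (iii)

Let $H=\check G$ or $P\check G$. In both cases $H$ is an open normal subgroup of $\check G$ containing all inertia groups.

We first describe colours in terms of inertia groups. For any panel $\sigma$, consider the groups $I_x$ such that $\sigma+x$ is a vertex of $\check C_P$. Let $D_\sigma$ be the closed subgroup they generate. Let $D'_\sigma$ be the closed subgroup generated by the squares of their elements.

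Define the *colours* of $\check F_\sigma$ to be the $D'_\sigma$-orbits of vertices if $D_\sigma$ is transitive on the vertices, and the $D_\sigma$-orbits otherwise.

For discrete $\sigma$, these are the colours of $\widehat F$ under Lemma 4. Indeed, let $Y$ be the complexity-one component of $S\smallsetminus\sigma$.

- If $Y=S_{0,4}$, then $\rho(D_\sigma)=\overline{\Gamma(2)}$.
- If $Y=S_{1,1}$, then $\rho(D_\sigma)=\overline{\mathrm{PSL}_2(\mathbb Z)}$ is transitive, and $\rho(D'_\sigma)=\overline{\Gamma(2)}$.

**Lemma 7.** *Two vertices $\sigma+u$ and $\sigma+v$ of $\check F_\sigma$ are adjacent if and only if they have different colours and some $h\in H$ preserves $\sigma$, fixes $u$ and $v$, and acts on $I_u$ by inversion.*

*Proof.* Both conditions are invariant under $\check G$.

Suppose the second condition holds. We may assume that $\sigma$ is discrete, so $h\in\overline{G_\sigma}$ by (A). Since $h$ inverts $I_u\cong\widehat{\mathbb Z}$, we have $\det\rho(h)=\varepsilon(h)=-1$. The two vertices are adjacent by Lemmas 2 and 4.

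Conversely, suppose they are adjacent. We may assume that the edge is discrete, and choose slopes with $u=\infty$ and $v=0$. The colours are then different.

Cut $S$ along $\sigma+u$. Each pair of pants has a reflection in its three seams, which preserves each of its three holes. Choose these reflections so that they agree along the curves of $\sigma+u$. They glue to an orientation-reversing element $h\in PG$ that preserves every curve of $\sigma+u$ and each of its sides. So $\rho(h)$ is $z\mapsto k-z$ for some $k\in\mathbb Z$.

If $Y=S_{0,4}$, the colour of a curve records how it divides the four holes of $Y$ into pairs. Since $h$ fixes the holes, it preserves the colours, and so $k$ is even.

For either type of $Y$, we can therefore multiply $h$ by a power of $\tau_u$ so that it acts as $z\mapsto-z$. The resulting element preserves $\sigma$, fixes $u$ and $v$, and inverts $I_u$. ∎

Now let $f\in\mathrm{Aut}^{\mathbb I}(H)$. By (C), the rule $f(I_x)=I_{f_*x}$ defines a simplicial automorphism $f_*$ of $\check C$. It satisfies
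$$f_*(hx)=f(h)\,f_*(x)\qquad(h\in H).\tag{3}$$
The vertices of $\check C_P$ form finitely many compact $H$-orbits, so (3) shows that $f_*$ is continuous on them.

The colours and the criterion of Lemma 7 are defined using only $H$, its inertia groups and its action on $\check C$. Hence $f_*$ and its inverse preserve edges, and $f_*\in\mathrm{Aut}(\check C_P)$.

By (i), $f_*$ acts on $\check C_P$ as some $g\in\check G$. Compose $f$ with conjugation by $g^{-1}$, so that $f_*$ is the identity on $\check C_P$. Then (3) and (i) give
$$c(h):=h^{-1}f(h)\in K\qquad\text{for all }h\in H.\tag{4}$$

**Proof of (ii).** Here $K=1$. By (4), the conjugation map $\check G\to\mathrm{Aut}^{\mathbb I}(H)$ is surjective for both choices of $H$. It is also injective, because conjugation by $g$ induces the action of $g$ on $\check C_P$, and this action is faithful by (i). ∎

**Proof of (iii).** Here $H=\check G$ and $K=\langle\upsilon\rangle$ is central. So the map $c$ in (4) is a continuous homomorphism.

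Every curve $x$ is the only element of $P\smallsetminus Q$ for some edge $\{P,Q\}$, so $f_*x=x$. Therefore $c(\tau_x)\in I_x\cap K$, and this group is trivial because $I_x$ is torsion-free. Also $c(\upsilon)=1$, because $\upsilon\,c(\upsilon)=f(\upsilon)\ne1$.

For these three surfaces, $\Gamma(S)$ is generated by the Dehn twists and $\upsilon$. So $c$ is trivial on $\ker\varepsilon$, and either $c=1$ or $c=\zeta$. Thus the normalized $f$ is the identity or $\exp\zeta$.

Conversely, $\exp\zeta$ is an automorphism of order two, since $\zeta(\upsilon)=1$. It fixes all inertia groups pointwise and commutes with all inner automorphisms. It is not inner: an element inducing it would act trivially on $\check C_P$, so it would lie in the central subgroup $K$. This proves (iii). ∎

## 7. The two exceptional spheres

For $S_{0,3}$, the group $G$ is the product of the symmetric group $\Sigma_3$ with $\mathbb Z/2$. So $\mathrm{Inn}(\check G)\cong\Sigma_3$, whereas the pants graph has at most one vertex.

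For $S_{0,4}$, the group $G$ permutes the three involutions of $K$ transitively. By Step 5, $\check G$ therefore has trivial centre. So $\mathrm{Inn}(\check G)\cong\check G$ has the nontrivial finite normal subgroup $K$.

On the other hand, $\mathrm{Aut}(\check C_P)\cong\check G/K\cong\widehat M$ has no such subgroup. A finite normal subgroup of $\widehat M$ meets the torsion-free normal subgroup $\overline{\Gamma(2)}$ trivially, and so centralizes it. But $M/\Gamma(2)\cong\Sigma_3\times\mathbb Z/2$ acts faithfully on the abelianization of $\overline{\Gamma(2)}$, so the finite subgroup is trivial.

Thus $\mathrm{Inn}(\check G)\not\cong\mathrm{Aut}(\check C_P)$ for these two surfaces. For $S_{0,4}$, the correct statement is the first assertion of (i).
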